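\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathscr{H}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[The sharp range of the strict Yamabe inequality]{The sharp range of the strict Yamabe inequality on contact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
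On a contact Riemannian manifold of dimension $2n+1\ge5$, with scalar curvature $R$ and Tanno tensor $Q$, each function $R-\kappa|Q|^2$ defines a conformally invariant Yamabe problem. We prove that its Yamabe invariant lies strictly below that of the Heisenberg group for all closed non-integrable structures if and only if $\kappa>1/(12n)$. For $\kappa<1/(12n)$, every closed contact manifold carries a $C^0$-dense set of non-integrable structures for which equality holds and there is no minimizer. This includes Tanno's problem $\kappa=0$, for which the strict inequality was asserted by Wu and Wang. At $\kappa=1/(12n)$ we give such examples on the sphere.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The solution of the Riemannian Yamabe problem rests on a strict inequality between the Yamabe invariant of a manifold and that of the model space (cf. \cite{LP}). Jerison and Lee \cite{JL1,JL2,JL3} carried this scheme over to CR geometry, and proved the strict inequality for non-spherical CR manifolds of dimension at least five. For spherical manifolds see \cite{CCY,CC}. In dimension three the inequality can fail: Cheng, Malchiodi and Yang \cite{CMY} showed that Rossi spheres close to the standard one have the invariant of the standard sphere and no minimizer. Here we determine when the inequality holds for non-integrable structures.

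Let $(M,\theta)$ be a closed connected contact manifold of dimension $2n+1$, $n\ge2$, and let $H=\ker\theta$. A complex structure $J$ on $H$ is {\it compatible} if $d\theta(X,Y)=g(X,JY)$ for a metric $g$ on $H$. We use the conventions of \cite{WW}, so that $2d\theta(X,Y)=-\theta([X,Y])$ on $H$. All structures are smooth. Let $R$ be the scalar curvature of the Tanaka--Webster--Tanno (TWT) connection \cite{T}, and let $Q=\nabla J$ be the {\it Tanno tensor}. This tensor is horizontal and is obtained from the Nijenhuis tensor of $J$ by moving indices (cf. \cite[Section 3.1]{WW}). It vanishes exactly when $J$ is integrable. Under a conformal change $\widehat\theta=u^{2/n}\theta$,
\begin{equation}\label{conf}
-a_n\Delta_bu+Ru=\widehat Ru^{p-1},\qquad |\widehat Q|^2=u^{-2/n}|Q|^2,
\end{equation}
where $a_n=4(n+1)/n$, $p=2+2/n$, $\Delta_b$ is the divergence of the horizontal gradient, and $|Q|$ is the full tensor norm. Hence $R_\kappa=R-\kappa|Q|^2$ transforms like $R$ for every $\kappa\in\mathbb R$, and all these curvatures agree on CR manifolds. We obtain conformal invariants
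\[
\lambda_\kappa(M,J)=\inf_{u\ne0}\frac{E_J(u)}{\|u\|_p^2},\qquad
E_J(u)=\int_M\big(a_n|\nabla u|^2+R_\kappa u^2\big)dV_\theta .
\]
Here $u$ ranges over the horizontal Sobolev space $W^{1,2}$, and $\nabla$ applied to a function or tensor denotes the horizontal derivative. Write $\Lambda$ for the invariant of the Heisenberg group $\Hn$.

The invariant $\lambda_0$ is Tanno's. When $\lambda_0<\Lambda$ there is a minimizer (cf. \cite{ACM,WW2}). The main theorem of Wu and Wang \cite[Theorem 1.1]{WW} asserts that $\lambda_0<\Lambda$ whenever $J$ is not integrable. As Remark \ref{rem} explains, their computation corresponds to $\kappa=\frac14$ rather than $\kappa=0$. We extend the inequality to its optimal range, and show that this range does not contain $0$.

\begin{theorem}\label{main}
Let $n\ge2$ and $\kappa_n=\frac1{12n}$.
\begin{enumerate}
\item If $\kappa>\kappa_n$ and $J$ is not integrable, then $\lambda_\kappa(M,J)<\Lambda$.
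\item If $\kappa<\kappa_n$, then on every closed contact manifold $M^{2n+1}$, every compatible structure is a uniform limit of non-integrable compatible structures $J$ for which $\lambda_\kappa(M,J)=\Lambda$ and the infimum is not attained.
\item The sphere $\Sp^{2n+1}$ carries non-integrable compatible structures $J$, arbitrarily $C^\infty$-close to the standard one, such that for all $\kappa\le\kappa_n$ we have $\lambda_\kappa(\Sp^{2n+1},J)=\Lambda$ and the infimum is not attained.
\end{enumerate}
\end{theorem}

The existence argument of \cite{JL1,WW2} applies to any smooth potential, so we get the following.

\begin{corollary}
The invariant $\lambda_\kappa$ is attained on all closed non-integrable contact Riemannian manifolds of dimension $2n+1$ if and only if $\kappa>\frac1{12n}$. In that range each of them has a conformal contact form with constant $R_\kappa$.
\end{corollary}

We do not know whether the examples at $\kappa=\kappa_n$ exist on every contact manifold. Solutions that are not minimizers are not studied here.

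\begin{remark}\label{rem}
In the arXiv version of \cite{WW}, the coefficient in \eqref{conf} is taken to be $a_n/2$. That coefficient belongs to Webster's scalar curvature, which is half of the real trace $R$ computed there. The value of $a_n$ can be checked on the unit sphere: there $R=4n(n+1)$, and the conformal factor of the Cayley transform satisfies $-\Delta_bu=n^2u^{p-1}$.

For the contact form chosen in \cite[Section 5]{WW} one has $R=-\frac14|Q|^2$ at the centre of the test function. To second order, halving $a_n$ therefore has the same effect as taking $\kappa=\frac14$. With $\mathfrak Q=\frac12|Q|^2$ and the scale parameter of \cite{WW}, the integrals computed there give, for general $\kappa$, the quotient
\[
\Lambda\Big(1+\frac{1-12n\kappa}{12(n-1)n(n+1)}\,\mathfrak Q\,\eps^2\Big)+o(\eps^2).
\]
This is the expansion of \cite{WW} when $\kappa=\frac14$, and it agrees with our independent formula \eqref{test}.

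Keeping the coefficient $a_n/2$ does not save the statement. The numerator is then $\frac12(E_J(u)+\int Ru^2)$ with $\kappa=0$. Our examples have contact forms with $R>0$, and for these the infimum is at least its Heisenberg value $\Lambda/2$.
\end{remark}

We write the horizontal metric as $e^h$ and expand the functional in $h$, as Brendle \cite{B} does in the Riemannian case. For $\kappa<\kappa_n$ the expansion shows that a function cannot concentrate with energy at most $\Lambda$ at a point where $Q\ne0$. This property survives perturbations of $J$ that are small in the Lipschitz norm. On the other hand, certain rapid oscillations of $J$ of small Lipschitz norm raise the local average of $R_\kappa$ by a fixed multiple of $|Q|^2$. Finitely many such steps prove (2). The use of many small local deformations is in the spirit of Lohkamp \cite{Lo}, who lowers Riemannian scalar curvature in this way. Part (3) is a perturbation argument on the sphere, of the kind used in \cite{CMY}; see \cite{ACMY} for the second variation among integrable structures.

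Section 2 contains the curvature formula and the choice of charts, and Section 3 the expansion. In Section 4 we arrange the zeros of $Q$, exclude concentration and construct the oscillations. Theorem \ref{main} is proved in Section 5. The explicit calculation needed for (3) is in Appendix A.

\section{Construction of normalized charts}
\subsection{The two models}
On $\Hn=\mathbb C^n\times\mathbb R$ put
\[
\Theta=-\tfrac12dt+\sum(y_\alpha dx_\alpha-x_\alpha dy_\alpha),\quad
Z_\alpha=\partial_{z_\alpha}+i\bar z_\alpha\partial_t,\quad w=|z|^2-it.
\]
The norm of a point $x=(z,t)$ is $|x|=|w|^{1/2}$. Put
\[
U_\eps=\eps^n|\eps^2+w|^{-n},\qquad \|\varphi\|=\|\nabla\varphi\|_2,\qquad
\cD_0(u)=a_n\|u\|^2-\Lambda\|u\|_p^2 .
\]
By \cite{JL2}, the extremals form the manifold $\cM$ of nonzero multiples of left translates of the $U_\eps$. Loiudice \cite{L} proved that
\begin{equation}\label{BE}
\cD_0(u)\ge c\operatorname{dist}(u,\cM)^2,
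\end{equation}
the distance being taken in $\|\cdot\|$. For $U\in\cM$ write $\cD_0(U+\varphi)=\cA_U(\varphi)+o(\|\varphi\|^2)$. The nonnegative quadratic form $\cA_U$ vanishes on $T_U\cM$. By \eqref{BE} it is at least $c\|\varphi\|^2$ on the orthogonal complement. We also have Hardy's inequality
\begin{equation}\label{hardy}
\|\varphi/|z|\|_2\le (n-1)^{-1}\|\varphi\|,
\end{equation}
because the horizontal lift of $z/|z|^2$ has divergence $(2n-2)|z|^{-2}$. For $0<\eps\le1$ set
\[
\varpi(\eps)=\int\min(\eps+|x|,1)^2U_\eps^2\asymp
\begin{cases}\eps^4,&n\ge3,\\ \eps^4\log(2/\eps),&n=2.\end{cases}
\]

The second model is the unit sphere $\Sp=\Sp^{2n+1}\subset\mathbb C^{n+1}$, whose horizontal Ricci tensor is $2(n+1)$ times the metric. The Cayley transform $\zeta=(\frac{1-w}{1+w},\frac{2z}{1+w})$ sends $0$ to $e_0=(1,0,\dots,0)$. Up to a fixed constant it carries $U_\eps$ to
\begin{equation}\label{bubble}
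(1-\tau^2)^{n/2}|1-\tau\zeta_0|^{-n},\qquad \tau=\frac{1-\eps^2}{1+\eps^2}.
\end{equation}
Composing with a unitary map, we can centre it at any point of $\Sp$.

\subsection{The scalar curvature of a deformed structure}
Let $(\theta,g_0,J_0)$ be either model, with TWT connection $\nabla$ and Ricci tensor $\Ric$. Every compatible structure has the form $J=J_0e^h$, $g=g_0(e^h\cdot,\cdot)$, where $h$ is symmetric and anticommutes with $J_0$. We call $h$ the {\it tensor of $J$}.

Latin indices are real and horizontal. Greek indices refer to $Z_\alpha=\frac12(X_\alpha-iJ_0X_\alpha)$, where $X_\alpha,J_0X_\alpha$ is an orthonormal frame. For $\xi=\xi^\alpha Z_\alpha+\overline{\xi^\alpha Z_\alpha}$ we write $h(\xi,\xi)=\re(h_{\alpha\beta}\xi^\alpha\xi^\beta)$, and we put
\[
\nabla'h=(h_{\alpha\beta,\gamma}),\qquad\nabla''h=(h_{\alpha\beta,\bar\gamma}),\qquad
N_{\alpha\beta\gamma}=h_{\alpha\beta,\gamma}-h_{\alpha\gamma,\beta}.
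\]
The squared norms of $h$, $\nabla'h$, $\nabla''h$ and $N$ are the sums of the squared moduli of these components.

\begin{proposition}\label{curv}
We have
\begin{equation}\label{R}
R_\kappa=g^{ab}\Ric_{ab}-\nabla_a\nabla_bg^{ab}+F(h,\nabla h),
\end{equation}
where $F$, like $|Q|^2$, is a quadratic form in $\nabla h$ with coefficients depending smoothly on $h$. Where $h=0$, we have $|Q|^2=4|N|^2$, and $F$ equals
\[
F_\kappa(\nabla h):=|\nabla'h|^2-|\nabla''h|^2-(1+4\kappa)|N|^2.
\]
For $|h|\le1$,
\begin{equation}\label{cubic}
|F-F_\kappa|\le C\big(|h||\nabla h||\nabla''h|+|h|^2|\nabla h|^2\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\nabla+\Gamma$ be the TWT connection of $g$. The two connections have the same torsion on $H\times H$, so
\[
\Gamma^c_{ab}=\tfrac12g^{cd}(\nabla_ag_{bd}+\nabla_bg_{ad}-\nabla_dg_{ab}).
\]
Since $\det e^h=1$, we have $\Gamma^a_{ac}=0$. For the Reeb field $T$, the endomorphism $\Gamma_T$ is the Webster torsion of $g$, which is $g$-symmetric. It enters the horizontal curvature only through $2d\theta(X,Y)\Gamma_T$, so it does not contribute to $R$. Thus
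\[
R=g^{bc}\big(\Ric_{bc}+\nabla_a\Gamma^a_{bc}-\Gamma^a_{bd}\Gamma^d_{ac}\big).
\]
Using $\nabla_ag^{bc}=-\Gamma^b_{ad}g^{dc}-\Gamma^c_{ad}g^{bd}$ and $g^{bc}\Gamma^a_{bc}=-\nabla_bg^{ab}$, we get \eqref{R} with $F=g^{bc}\Gamma^a_{bd}\Gamma^d_{ac}-\kappa|Q|^2$. Where $h=0$, the first term of $F$ is
\begin{align*}
-\tfrac14\sum(\nabla_ch_{ab})^2+\tfrac12\sum\nabla_ch_{ab}\nabla_ah_{bc}
&=-|\nabla'h|^2-|\nabla''h|^2+2\sum h_{\alpha\beta,\gamma}\overline{h_{\alpha\gamma,\beta}}\\
&=|\nabla'h|^2-|\nabla''h|^2-|N|^2 .
\end{align*}
Next, $|Q|$ is the $g$-norm of $\Gamma^d_{ab}(d\theta)_{dc}+\Gamma^d_{ac}(d\theta)_{bd}$. Where $h=0$, the nonzero components of this tensor in the unitary frame $\sqrt2Z_\alpha$ are $\pm\sqrt2\,iN_{\alpha\beta\gamma}$ and their conjugates. So $|Q|^2=4|N|^2$.

Finally, $F$ is invariant under a rotation of the frame by a scalar in $U(n)$. The tensors $h$, $\nabla'h$, $\nabla''h$ and their conjugates have weights $\pm2$, $\pm3$, $\pm1$. As $\pm2\pm3\pm3\ne0$, each cubic term of $F$ contains $\nabla''h$ or its conjugate. This gives \eqref{cubic}.
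\end{proof}

\subsection{Normalization at a point}
We say that $h$ is {\it normalized at $x$} if $h$, $\nabla''h$ and the totally symmetric part of $\nabla'h$ vanish at $x$. This is a linear condition. It is preserved by the Cayley transform, since the derivative of a tensor at a zero does not depend on the connection.

\begin{lemma}\label{normal}
{\rm(1)} Each point of $(M,\theta,J)$ is the centre of a chart in which $\theta=\Theta$ and the tensor of $J$ is normalized at $0$. Any such {\em normalized chart} belongs to a smooth family of them, centred at the nearby points.

{\rm(2)} For a tensor $h$ on $\Sp$ and small $s$, there are $\theta$-preserving diffeomorphisms $\psi_{s,x}$ of $\Sp$, smooth in $(s,x)$ and with $\psi_{0,x}=\mathrm{id}$, such that the tensor of $\psi_{s,x}^*(J_0e^{sh})$ is normalized at $x\in\Sp$.
\end{lemma}
\begin{proof}
A Hamiltonian flow on $\mathbb C^n$ or $\mathbb{CP}^n$ lifts to a $\theta$-preserving flow on the model. If $f$ is the Hamiltonian, the Lie derivative of $g_0$ has components equal to a fixed nonzero multiple of $if_{\alpha\beta}$.

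(1) Start with a Darboux chart. A left translation and the linear symplectic map $e^{-h(0)/2}$ give $h(0)=0$. The time-one map of a real cubic $f$ then adds a fixed multiple of $if_{\alpha\beta}$ to the linear part of $h_{\alpha\beta}$. A unique $f$ removes $\nabla''h(0)$ and the symmetric part of $\nabla'h(0)$. Each step depends smoothly on the centre.

(2) In affine coordinates centred at $[x]\in\mathbb{CP}^n$, consider the functions $f=\re(c_{\alpha\beta}z_\alpha z_\beta)+(\text{a real cubic})$, multiplied by a fixed radial cutoff. They form a smooth vector bundle over $\Sp$. On each fibre, $f\mapsto(f_{\alpha\beta},f_{\alpha\beta\bar\gamma},f_{(\alpha\beta\gamma)})(x)$ is an isomorphism onto the space of components to be removed. The implicit function theorem applies.
\end{proof}

\section{The asymptotic expansion of the Yamabe functional}
\subsection{The second variation}
On either model, \eqref{R} gives the energy of $J_0e^h$ in the form
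\begin{equation}\label{weak}
E_h(u)=\int a_ng^{ab}u_au_b+2uu_a\nabla_bg^{ab}+(g^{ab}\Ric_{ab}+F)u^2 .
\end{equation}
Only $h$ and $\nabla h$ occur. Put $\cD_h(u)=E_h(u)-\Lambda\|u\|_p^2$. For an extremal $U$ let $K_{ab}=a_nU_aU_b-\nabla_{(a}\nabla_{b)}(U^2)$. If $U=\rho^{-n/2}$, then $K_{ab}=n\rho^{-n-1}\nabla_{(a}\nabla_{b)}\rho$. For $\rho=|\eps^2+w|^2$ on $\Hn$ and $\rho=|1-\tau\zeta_0|^2$ on $\Sp$ this gives, respectively,
\begin{equation}\label{K}
\begin{aligned}
K(\xi,\xi)&=4n\rho^{-n-1}\big(2|\langle\xi,z\rangle|^2+(\eps^2+|z|^2)|\xi|^2\big),\\
K(\xi,\xi)&=2n\rho^{-n-1}\big(\tau^2|\xi_0|^2+\re(\tau\zeta_0(1-\tau\bar\zeta_0))|\xi|^2\big).
\end{aligned}
\end{equation}
So $K$ and $\Ric$ are $J_0$-invariant, and hence orthogonal to odd powers of $h$. With a colon denoting full real contraction, it follows that
\begin{equation}\label{EU}
\cD_h(U)=\int(\cosh h-1):(K+U^2\Ric)+FU^2 .
\end{equation}
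In particular $(0,U)$ is a critical point of $(h,u)\mapsto\cD_h(u)$. The second order term of $\cD_h(U+\varphi)$ is $B(h)+2\cG_h(\varphi)+\cA_U(\varphi)$, where
\begin{equation}\label{BG}
\begin{aligned}
B(h)&=\int\tfrac12h^2:(K+U^2\Ric)+F_\kappa(\nabla h)U^2,\\
\cG_h(\varphi)&=\int G_h\varphi,\qquad G_h=a_n\dv(h\nabla U)+U\dv\dv h .
\end{aligned}
\end{equation}
We use the same letter for a quadratic form and its polarization. The term of $E_h$ that is linear in $h$ vanishes on all of $\cM$, so $\cG_h$ vanishes on $T_U\cM$. Therefore
\begin{equation}\label{q}
q_U(h)=B(h)+\inf_\varphi\big(\cA_U(\varphi)+2\cG_h(\varphi)\big)
\end{equation}
is a quadratic form, and the infimum is $O(\|\cG_h\|^2)$.

The functional $\cD$ is invariant under the Cayley transform and under $\theta$-preserving diffeomorphisms. So $q_U$ can be computed in either model. On $\Sp$ it is unchanged when we add to $h$ the Lie derivative of $g_0$ along a $\theta$-preserving field $X$, because this only replaces $\varphi$ by $\varphi+XU$.

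On $\Hn$, with $U=U_\eps$, define
\[
|h|_*=\frac{|h|}{\eps+|x|}+|\nabla h|,\qquad\|h\|_*=\big\||h|_*U\big\|_2,\qquad
\delta(h)=\sup\,(\eps+|x|)|h|_* .
\]

\begin{lemma}\label{expand}
With constants depending only on $n$ and $\kappa$,
\[
|B(h,h')|\le C\int|h|_*|h'|_*U^2,\qquad|\cG_h(\varphi)|\le C\|h\|_*\|\varphi\|.
\]
If $\delta=\delta(h)\le1$, then
\[
\cD_h(U+\varphi)=\cD_0(U+\varphi)+B(h)+2\cG_h(\varphi)+O\big(e_1+e_2\|\varphi\|+\delta\|\varphi\|^2\big),
\]
where
\begin{align*}
e_1&=\int\big(|h||\nabla h||\nabla''h|+|h|^2|h|_*^2\big)U^2\le C\delta\|h\|_*^2,\\
e_2&=\big\|(\eps+|x|)|h|_*^2U\big\|_2\le\delta\|h\|_* .
\end{align*}
\end{lemma}
\begin{proof}
We have $|\nabla U|\le CU/(\eps+|x|)$ and $|K|\le CU^2/(\eps+|x|)^2$. The bound for $B$ follows, and \eqref{EU} and \eqref{cubic} give $\cD_h(U)=B(h)+O(e_1)$.

Put $|\varphi|_*=|\varphi|/(\eps+|x|)+|\nabla\varphi|$. By \eqref{hardy}, its $L^2$ norm is at most $C\|\varphi\|$. In the integrand of $E_h(U,\varphi)$ given by \eqref{weak}, the part linear in $h$ is $O(|h|_*U|\varphi|_*)$, and the higher order part is $O((\eps+|x|)|h|_*^2U|\varphi|_*)$. The integrand of $E_h(\varphi)-E_0(\varphi)$ is $O(\delta|\varphi|_*^2)$. Now apply the Cauchy--Schwarz inequality.
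\end{proof}

\subsection{Calculation for the leading terms}
Let $h_1$ be a linear tensor normalized at $0$. Thus $(h_1)_{\alpha\beta}=S_{\alpha\beta\gamma}z_\gamma$, and the cyclic sum of $S$ vanishes. This implies
\begin{equation}\label{hook}
\sum S_{\alpha\beta\gamma}\overline{S_{\alpha\gamma\beta}}=-\tfrac12|S|^2,\qquad|N|^2=3|S|^2 .
\end{equation}
For $n=2$ and $|\vartheta|=1$ we also need the tensor
\begin{equation}\label{h2}
(h_2)_{11}=-\vartheta z_2^2,\qquad(h_2)_{22}=z_1^2,\qquad(h_2)_{12}=0 .
\end{equation}

\begin{lemma}\label{lead}
Let $U=U_\eps$, and let $\chi=\chi(|x|)$ be a cutoff equal to $1$ near $0$. Then $\cG_{h_1}=\cG_{\chi h_2}=0$, and
\begin{align*}
B(h_1)&=4(\kappa_n-\kappa)|N|^2\eps^2\int U_1^2,\\
B(\chi h_2)&=c\big(\tfrac1{16}-\kappa\big)\eps^4\log(1/\eps)+O(\eps^4),
\end{align*}
with $c>0$ independent of $\chi$. Also $B(h_1,h')=0$ if the components of $h'$ are even in $z$.
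\end{lemma}
\begin{proof}
The last claim follows from the symmetry $z\mapsto-z$. If $\phi$ is a function of $(|z|^2,t)$, then $\bar Z_\alpha\phi$ is $z_\alpha$ times another such function. The components of $h_1$ and $h_2$ are holomorphic, so each term of $G_{h_1}$ or $G_{\chi h_2}$ contains $h_{\alpha\beta}z_\alpha z_\beta$ or its conjugate. This factor is zero.

Let $\|\cdot\|_F$ be the Fischer norm, in which monomials are orthogonal and $\|z^I\|_F^2=I!$. For a holomorphic homogeneous polynomial $P$ of degree $d$, the mean of $|P|^2$ over $|z|^2=y$ is $\frac{(n-1)!}{(n+d-1)!}y^d\|P\|_F^2$. Let $h=h_d$, $d=1,2$, be scaled so that $\|h\|_F=1$, and put $hz=(h_{\alpha\beta}z_\beta)$. By \eqref{hook} and \eqref{h2},
\[
\|hz\|_F^2=d/2,\qquad\|\nabla'h\|_F^2=d,\qquad\|N\|_F^2=d+2 .
\]
Take $\eps=1$ and put $W(y)=\int\rho^{-n}dt$, a multiple of $(1+y)^{1-2n}$. By \eqref{K}, integration in $t$ turns the integrand of $B$ into
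\[
\tfrac2nW''|hz|^2-2W'|h|^2+WF_\kappa .
\]
Average over spheres and integrate by parts in $y$. Up to boundary terms of size $O(L^{2(d-n)})$, the integral over $|z|\le L$ is $\int_{|z|\le L}|N|^2U^2$ multiplied by
\[
\frac{d/n+2+d-(1+4\kappa)(d+2)}{d+2}=4\Big(\frac d{4n(d+2)}-\kappa\Big).
\]
For $d=1$ let $L\to\infty$. For $d=n=2$ take $L=1/\eps$. Then $\int_{|z|\le L}|N|^2U^2$ is a positive multiple of $\log L$ up to $O(1)$, and replacing the cylinder by the dilated cutoff costs $O(1)$. Scaling gives both formulae.
\end{proof}

\section{Admissible structures}
In this section $\kappa<\kappa_n$ is fixed.

\subsection{The zeros of the Tanno tensor}
For $n\ge3$ we call $J$ {\it admissible} if $Q$ has no zeros, and we put $\Sigma=\emptyset$. For $n=2$ zeros may be forced by topology. We then call $J$ {\it admissible} if the zero set $\Sigma$ of $Q$ is a finite union of disjoint circles, each with a neighbourhood of the form
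\[
\{|z|<r\}\subset\mathscr H^2/(t\sim t+2\pi),
\]
in which $\theta=\Theta$ and the tensor of $J$ is \eqref{h2} with $\vartheta=e^{ilt}$, $l\in\{0,1\}$.

Convex integration was applied to Nijenhuis tensors of almost complex manifolds in \cite{CPS}. We use it for $n=2$.

\begin{proposition}\label{adm}
Every compatible structure can be uniformly approximated by structures that are admissible for a suitable conformal contact form.
\end{proposition}
\begin{proof}
The tensor $Q$ is a section of the bundle $\mathcal N$ of tensors $N_{\alpha\beta\gamma}$ that are skew in $\beta,\gamma$ and have zero cyclic sum. Its real rank is $\frac23n(n^2-1)$. For a given value of $J$ at a point, $Q$ is a surjective affine function of the first derivatives of $J$. If $n\ge3$, the rank exceeds $2n+1$, and Thom's jet transversality theorem gives the result.

Let $n=2$, so that $\mathcal N$ is oriented of rank $4$. Take a section $\sigma$ transverse to zero. Its zero set $\Sigma$ is a union of circles. An embedded circle can be made transverse to $H$ by an isotopy, in either prescribed direction. Moving $\sigma$ along, we may assume that $\Sigma$ is transverse to $H$ and that $d\sigma:H|_\Sigma\to\mathcal N$ preserves the complex orientations.

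By the contact neighbourhood theorem (cf. \cite[Section 2.5]{G}), each circle has a neighbourhood contactomorphic to the tube above. After a contact flow whose Hamiltonian is quadratic in $z$, with coefficients depending on $t$, we have $J=J_0$ along the circle. Choose $\theta=\Theta$ there. A uniformly small change of $J$ makes it equal to the model in a thinner tube.

The derivative of $Q$ along the core is then, up to a constant, $z\mapsto(-e^{ilt}z_2,z_1)$. It differs from $d\sigma$ by a loop in $GL^+(4,\mathbb R)$. Changing $l$ changes the class of this loop in $\pi_1(GL^+(4,\mathbb R))=\mathbb Z/2$, so we can make it trivial. Then $Q$ extends from a neighbourhood of $\Sigma$ to a section without further zeros. This gives a formal solution of the open relation $Q\ne0$ on $M\setminus\Sigma$, holonomic near $\Sigma$.

The relation is ample. Indeed, on a principal subspace with conormal $\nu$, the tensor $N$ varies by $\nu_\gamma k_{\alpha\beta}-\nu_\beta k_{\alpha\gamma}$, with $k$ an arbitrary symmetric matrix. This linear map of $k$ is zero if $\nu|_H=0$, and is onto $\mathcal N$ otherwise. So the set $Q=0$ in the subspace is empty, is everything, or has codimension $4$. Open ample relations satisfy the relative $C^0$-dense $h$-principle, by Gromov's theorem \cite[Theorem 18.4.1]{EM}. This completes the proof.
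\end{proof}

\subsection{Exclusion of concentration}
The embedding $W^{1,2}\subset L^2$ is compact. Moreover, Darboux charts and a partition of unity give, for every $\Lambda'<\Lambda$,
\begin{equation}\label{almost}
\Lambda'\|u\|_p^2\le a_n\|\nabla u\|_2^2+C_{\Lambda'}\|u\|_2^2 .
\end{equation}

\begin{proposition}\label{noconc}
There is $\eta=\eta(n,\kappa)>0$ with the following property. Let $J$ be admissible, let $J_j=Je^{k_j}$ be compatible, and let $V_j\ge0$ be smooth. Put $E_j(u)=E_{J_j}(u)+\int V_ju^2$, and assume:
\begin{itemize}
\item[(a)] $k_j\to0$ uniformly, $k_j=0$ on a fixed neighbourhood of $\Sigma$, $|\nabla k_j|\le\eta|Q_J|$, and $R_\kappa(J_j)$ is uniformly bounded;
\item[(b)] $E_j(u)\ge c_0\|u\|_p^2$ for all $u$, with $c_0>0$ independent of $j$.
\end{itemize}
Then there is no sequence $u_j\rightharpoonup0$ in $W^{1,2}$ with $\|u_j\|_p=1$ and $E_j(u_j)\le\Lambda$.
\end{proposition}
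\begin{proof}
Suppose that there is one. We pass to subsequences freely.

{\it Step 1: localization.} Let $\nu$ and $\mu$ be the limits of the measures $|u_j|^pdV$ and $a_n\Lambda^{-1}|\nabla u_j|^2dV$. Since $u_j\to0$ in $L^2$, we have $\mu(M)\le1=\nu(M)$. Applying \eqref{almost} to cutoffs of $u_j$ gives $\nu(A)^{2/p}\le\mu(A)$ for Borel sets $A$. Hence $\mu=\nu$ is the unit mass at a point $x_0$.

Take a normalized chart of $J$ at $x_0$, using the model chart if $x_0\in\Sigma$, and fix a small radius $r_0$. Choose smooth $\chi,\psi$ with $\chi^2+\psi^2=1$, where $\chi=1$ near $x_0$ and $\chi=0$ for $|x|\ge r_0$. Put $P_j=a_n(|\nabla\chi|^2+|\nabla\psi|^2)$, computed with $J_j$. By taking slowly varying functions of $\log|x|$, we can make $\|P_j\|_{n+1}$ as small as we like. We have
\[
E_j(u_j)=E_j(\chi u_j)+E_j(\psi u_j)-\int P_j\big((\chi u_j)^2+(\psi u_j)^2\big),
\]
and H\"older's inequality gives $1\le\|\chi u_j\|_p^2+o(1)\|\psi u_j\|_p^2$. If $\|P_j\|_{n+1}\le c_0/2$, then (b) shows that $v_j=\chi u_j$ satisfies, for large $j$,
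\begin{equation}\label{loc}
E_{J_j}(v_j)-\Lambda\|v_j\|_p^2\le\int P_jv_j^2 .
\end{equation}

{\it Step 2: choice of charts.} Since $\mu=\nu$ is concentrated at the origin, $\cD_0(v_j)\to0$. By \eqref{BE}, $v_j$ is $o(1)$-close to an extremal with centre $x_j\to x_0$ and scale $\eps=\eps_j\to0$.

Pass to the normalized chart of $J$ at $x_j$. If $x_0\notin\Sigma$, compose it with a linear symplectic map, tending to the identity, that makes the tensor of $J_j$ vanish at $0$. Apart from the translation to $x_j$, these changes are lifts of symplectic maps that fix $0$ and tend smoothly to the identity. Their conjugates by the dilation of ratio $\eps$ also tend to the identity. So $v_j$ is still $o(1)$-close to a multiple of $U_\eps$.

A nearest point of $\cM$ therefore has scale $(1+o(1))\eps$ and centre $y_j$ with $|y_j|=o(\eps)$. Translate by $y_j$, adjust $\eps$, and multiply $v_j$ by a constant. Then
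\[
v_j=U_\eps+\varphi_j,\qquad\cD_0(v_j)\ge c\|\varphi_j\|^2 .
\]
Let $h_{(j)}$ be the tensor of $J_j$ in this chart, multiplied by a cutoff $\chi_0(|x|/r_0)$ equal to $1$ on the support of $v_j$. For large $j$ we have $\delta(h_{(j)})\le C_Jr_0$.

{\it Step 3: comparison with a leading term.} We find tensors $h^\circ$ and numbers $\sigma>0$, depending on $j$, such that $\cG_{h^\circ}=0$, $\eps^n=o(\sigma)$, and for large $j$
\begin{equation}\label{compare}
B(h^\circ)\ge c\sigma^2,\qquad\|h^\circ\|_*\le C\sigma,\qquad\|h_{(j)}-h^\circ\|_*\le C\eta\sigma .
\end{equation}
Here $c$ and $C$ depend only on $n$ and $\kappa$. The complement of any fixed neighbourhood of $0$ will contribute only $O(\eps^n)$ to the last norm.

Suppose that $x_0\notin\Sigma$. Let $h^\circ$ be the linear part of the tensor of $J$ at $x_0$, and put $\sigma=|Q_J(x_0)|\eps$. By (a), $|\nabla(h_{(j)}-h^\circ)|\le C\eta|Q_J(x_0)|$ on a fixed neighbourhood of $0$. Since $h_{(j)}(0)=o(\eps)$, integration along horizontal curves gives the same bound for $|h_{(j)}-h^\circ|_*$. Lemma \ref{lead} now gives \eqref{compare}.

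Suppose that $x_0\in\Sigma$, so that $n=2$ and $J_j=J$ near $x_0$. The normalized charts depend smoothly on their centre. Hence, before the translation by $y_j$, the tensor is $h_{1,j}+h_2+h'_j$, where $h_{1,j}$ is its linear part, $h_2$ is \eqref{h2} with $\vartheta$ evaluated at $x_0$, and
\[
|h_j'|_*\le o(1)|x|+C|x|^2 .
\]
The translation adds a tensor with $|\cdot|_*=o(|\nabla h_{1,j}|+\eps)$. Put
\[
h^\circ=h_{1,j}+\chi_0h_2,\qquad\sigma^2=|\nabla h_{1,j}|^2\eps^2+\eps^4\log(1/\eps).
\]
Then $\|h_{(j)}-h^\circ\|_*=o(\sigma)$. As $\kappa<\frac1{24}<\frac1{16}$, Lemma \ref{lead} again gives \eqref{compare}.

{\it Step 4: conclusion.} By Lemma \ref{expand} and \eqref{compare}, the left side of \eqref{loc} is at least
\[
(c-C\eta-C_Jr_0)\big(\sigma^2+\|\varphi_j\|^2\big).
\]
Since $P_j$ vanishes near $0$, the right side is at most $C\|P_j\|_{n+1}\|\varphi_j\|^2+O(\eps^{2n})$. Choose first $\eta$, then $r_0$, then $\chi$ and $\psi$. For large $j$ we obtain a contradiction.
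\end{proof}

\subsection{Oscillations that raise the curvature}
\begin{lemma}\label{bump}
There is a tensor $k$ on $\Hn$, supported in $|x|<1$, with $\dv\dv k=0$ and $\int F_\kappa(\nabla k)>0$.
\end{lemma}
\begin{proof}
Let $f=(-z_2,z_1,0,\dots,0)$, $v=e^{-w}f$, and
\[
k_{\alpha\beta}=Z_\alpha v_\beta+Z_\beta v_\alpha=-2e^{-w}(\bar z_\alpha f_\beta+\bar z_\beta f_\alpha).
\]
On functions of the form $e^{it}\phi(z)$, with the norm of $L^2(\mathbb C^n)$, we have $Z_\alpha^*=-\bar Z_\alpha$ and $[Z_\alpha,\bar Z_\beta]=2\delta_{\alpha\beta}$. Moreover $\bar Z_\alpha v=0$ and $N_{\alpha\beta\gamma}=Z_\alpha(Z_\gamma v_\beta-Z_\beta v_\gamma)$. Commuting derivatives gives
\[
\|k\|_2^2=4(n+1)\|v\|_2^2,\quad\|\nabla'k\|_2^2-\|\nabla''k\|_2^2=2n\|k\|_2^2,\quad\|N\|_2^2=8(n^2-1)\|v\|_2^2 .
\]
So on each slice $t=\text{const}$,
\[
\int_{\mathbb C^n}F_\kappa(\nabla k)=8(n+1)\big(1-4\kappa(n-1)\big)\|v\|_2^2>0 .
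\]
Multiply $k$ by a cutoff $\chi(|z|/L)\chi(t/L)$. The integral over $\Hn$ becomes $cL+O(1)$, which is positive for large $L$.

The new tensor has the form $\phi(|z|^2,t)(\bar z_\alpha f_\beta+\bar z_\beta f_\alpha)$. Since $\sum z_\alpha f_\alpha=0$, we get $\sum_\beta\bar Z_\beta k_{\alpha\beta}=\phi_1(|z|^2,t)f_\alpha$ for some $\phi_1$, and then $\sum\bar Z_\alpha\bar Z_\beta k_{\alpha\beta}=0$. A dilation brings the support into the unit ball.
\end{proof}

\begin{proposition}\label{osc}
There is $\gamma=\gamma(n,\kappa)>0$ with the following property. For every admissible $J$ and every compact $\Omega\subset M\setminus\Sigma$, there are admissible $J_j$, with the same $\Sigma$, that satisfy {\rm(a)} of Proposition \ref{noconc} and
\[
R_\kappa(J_j)\rightharpoonup R_\kappa(J)+W,\qquad|Q_{J_j}|^2\rightharpoonup|Q_J|^2+W'
\]
weakly$^*$ in $L^\infty$, where $W,W'\ge0$ and $W\ge\gamma|Q_J|^2$ on $\Omega$.
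\end{proposition}
\begin{proof}
Take a compact neighbourhood of $\Omega$ that misses $\Sigma$. For small $r$, choose in it a maximal $Cr$-separated set $\{x_i\}$ for the Carnot--Carath\'eodory distance. Take normalized charts at the $x_i$ from finitely many smooth families. For a suitable $C=C(n)$ the coordinate balls $B_i=\{|x|<r\}$ are disjoint. As $r\to0$, they fill at least a fraction $c(n)>0$ of each fixed small ball near $\Omega$. In $B_i$ replace the tensor $h$ of $J$ by $h+k_i$, where
\[
k_i=\eta'|Q_J(x_i)|\,r\,k(z/r,t/r^2)
\]
and $k$ is given by Lemma \ref{bump}. If $\eta'=\eta'(n,\kappa)$ is small, then for small $r$ the derivative bound in (a) holds and $Q$ acquires no new zeros.

We compute the change of $R_\kappa$ in $B_i$ from \eqref{R}. There $h,k_i=O(r)$, $\nabla k_i=O(1)$ and $\nabla^2k_i=O(1/r)$. The change of $-\nabla_a\nabla_bg^{ab}$ is $\dv\dv k_i+O(1)=O(1)$, and its integral over $B_i$ is zero. The change of $F$ is
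\[
2F_\kappa(\nabla h(0),\nabla k_i)+F_\kappa(\nabla k_i)+O(r),
\]
and the first term has integral zero. Thus the change of $R_\kappa$ is uniformly bounded, and its integral over $B_i$ is
\[
r^{2n+2}\Big(\eta'^2|Q_J(x_i)|^2\int F_\kappa(\nabla k)+O(r)\Big).
\]
The same argument, with the nonnegative form $4|N|^2$ in place of $F_\kappa$, applies to $|Q|^2$. Take weak$^*$ limits along a sequence $r\to0$.
\end{proof}

\section{The proof of the main theorem}
\subsection{The case $\kappa>\kappa_n$}
Take a normalized chart at $x_0$, and cut off the tensor $h$ of $J$ outside a small ball. Let $h_1$ be its linear part. Then $|h-h_1|_*\le C\min(|x|,1)$, so
\[
\|h\|_*=O(\eps),\qquad\|h-h_1\|_*^2=O(\varpi(\eps)),\qquad e_1=o(\eps^2).
\]
Let $\chi$ be a cutoff equal to $1$ near $0$ and supported where $h$ is unchanged. Then $\varphi=(\chi-1)U_\eps$ has $\|\varphi\|=O(\eps^n)$. Lemmas \ref{expand} and \ref{lead} give, for every $\kappa$,
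\begin{equation}\label{test}
E_J(\chi U_\eps)-\Lambda\|\chi U_\eps\|_p^2=(\kappa_n-\kappa)|Q(x_0)|^2\eps^2\int U_1^2+o(\eps^2).
\end{equation}
Choosing $x_0$ with $Q(x_0)\ne0$ proves (1).

Formula \eqref{test} also shows that $\lambda_\kappa\le\Lambda$ always. So for (2) and (3) it suffices to find $J$ with $E_J(u)>\Lambda\|u\|_p^2$ for all $u\ne0$.

\subsection{The case $\kappa<\kappa_n$}
For an admissible $J$, a number $b\ge0$ and a function $\phi\in C_c^\infty(M\setminus\Sigma)$ with $0\le\phi\le1$, consider the inequality
\begin{equation}\label{Pb}
E_J(u)+b\int\phi|Q_J|^2u^2>\Lambda\|u\|_p^2\qquad\text{for all }u\in W^{1,2}\setminus\{0\}.
\end{equation}

{\it Every admissible $J$ satisfies \eqref{Pb} for some $b$ and $\phi$.} Take cutoffs $\phi_j$ that are eventually $1$ on each compact subset of $M\setminus\Sigma$. Put $J_j=J$ and $V_j=j\phi_j|Q_J|^2$. Then $V_j\to\infty$ locally uniformly off the null set $\Sigma$. By the compact embedding, a bounded sequence in $W^{1,2}$ with $\int V_ju_j^2$ bounded tends to $0$ in $L^2$. So the lowest eigenvalue of $E_j$ tends to infinity, and (b) of Proposition \ref{noconc} holds for large $j$. If \eqref{Pb} failed for all pairs $(j,\phi_j)$, the normalized violating functions would tend weakly to $0$. This contradicts that proposition.

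{\it If $J$ satisfies \eqref{Pb}, then some admissible structure, as close to $J$ as we like in $C^0$, satisfies it with the same $\phi$ and with $b'=\max(b-\gamma,0)$.} Take $J_j$ from Proposition \ref{osc} with $\Omega=\operatorname{supp}\phi$, and put $V_j=b'\phi|Q_{J_j}|^2$. The metrics converge uniformly and the potentials converge weakly$^*$. By the compact embedding, the forms $E_j$ converge in norm on $W^{1,2}$ to a form $E_\infty$, and
\[
E_\infty(u)\ge E_J(u)+b\int\phi|Q_J|^2u^2>\Lambda\|u\|_p^2\qquad(u\ne0).
\]
In particular $E_\infty$ is coercive, so (b) holds for large $j$.

Suppose that $\|u_j\|_p=1$ and $E_j(u_j)\le\Lambda$ along a subsequence. We may assume that $u_j\rightharpoonup u$ and $\|u_j-u\|_p\to d$. The Brezis--Lieb lemma gives $\|u\|_p^p+d^p=1$, hence $\|u\|_p^2+d^2\ge1$. By \eqref{almost}, $E_\infty(u)+\Lambda d^2\le\Lambda$. So $E_\infty(u)\le\Lambda\|u\|_p^2$, which forces $u=0$. This contradicts Proposition \ref{noconc}. Hence $J_j$ has the required property for large $j$.

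Since $\gamma$ does not depend on $J$, finitely many steps lead to $b=0$. Together with Proposition \ref{adm}, this proves (2).

\subsection{The case $\kappa=\kappa_n$}
The energy is nonincreasing in $\kappa$, so it suffices to prove (3) for $\kappa=\kappa_n$. Define a tensor on $\Sp$ by
\begin{equation}\label{hS}
h(\xi,\xi)=\sqrt{2/3}\,\re\sum_{j\in\mathbb Z/(n+1)}\xi_j(\xi_j\zeta_{j+1}-\xi_{j+1}\zeta_j),\qquad\xi\in H_\zeta=\zeta^\perp .
\end{equation}
Let $U$ be the extremal \eqref{bubble}, centred at an arbitrary point $x\in\Sp$, with $0<\eps\le1$. The next proposition is proved in Appendix A.

\begin{proposition}\label{pos}
For the tensor \eqref{hS} we have $N\not\equiv0$ and $q_U(h)\ge c\,\varpi(\eps)$, with $c=c(n)>0$.
\end{proposition}

The error terms are of the same order in $\eps$.

\begin{lemma}\label{err}
Let $k$ be a tensor on $\Sp$ with $\|k\|_{C^3}\le s\le1$. Assume that $k$ is normalized at $x$, or that $\tau\le\frac12$. Then, after the Cayley transform centred at $x$,
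\[
\delta(k)\le Cs,\quad|q_U(k)|+\|\cG_k\|^2\le Cs^2\varpi,\quad e_1\le Cs^3\varpi,\quad e_2^2\le Cs^4\varpi .
\]
\end{lemma}
\begin{proof}
On $\Hn$ we have $|k|\le Cs$ and $|\nabla k|\le Cs/(1+|x|)$. If $\tau\le\frac12$, then $\eps\asymp1\asymp\varpi$, and these bounds suffice.

If $k$ is normalized, then also $|k|+|\nabla''k|\le Cs|x|$. This gives the bounds for $e_1$ and $e_2$. Write $k=k_1+\chi k_2+k_3$, where $k_1$ and $k_2$ are the Taylor terms of parabolic degree $1$ and $2$, and $\chi=\chi(|x|)$ is a cutoff. Then
\[
|k-k_1|_*\le Cs\min(|x|,1),\qquad|k_3|_*\le Cs\min(|x|,1)^2 .
\]
Since $\kappa=\kappa_n$ and $k_2$ is even in $z$, Lemma \ref{lead} gives
\[
B(k)=2B(k_1,k_3)+B(k-k_1),\qquad\cG_k=\cG_{k-k_1}.
\]
Now use Lemma \ref{expand} and \eqref{q}.
\end{proof}

Let $J_s=J_0e^{sh}$ with $s>0$ small. It is not integrable, since $|Q|^2=4s^2|N|^2+O(s^3)$. Suppose that for some sequence $s\to0$ there are $u\ge0$ with $\|u\|_p=1$ and $\cD_{sh}(u)\le0$.

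We first arrange that the tensor is normalized at the centre of the nearest extremal. Choose a smooth $\chi:[0,1]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\frac12,1]$. For $y$ in the closed unit ball of $\mathbb C^{n+1}$, put $\psi_y=\psi_{s\chi(|y|),\,y/|y|}$, with the notation of Lemma \ref{normal}(2). The tensor of $\psi_y^*J_s$ is
\[
h_y=sh_y'+s^2h_y'',
\]
where $h'_y$ and $h''_y$ are bounded in $C^3$, and $h'_y-h$ is the Lie derivative of $g_0$ along a $\theta$-preserving field. If $|y|\ge\frac12$, then $h_y$ is normalized at $y/|y|$ for all small $s$. Hence so are $h_y'$ and $h_y''$.

We have $\cD_0(u\circ\psi_y)=O(s)$ uniformly in $y$. The CR automorphisms act isometrically and transitively on the positive extremals of a given norm, so $\cM$ has a tubular neighbourhood of uniform width at norms comparable to $1$. By \eqref{BE}, $u\circ\psi_y$ therefore has a unique nearest point in $\cM$, depending continuously on $y$. This point is a multiple of $|1-\langle\zeta,a(y)\rangle|^{-n}$ with $|a(y)|<1$. By Brouwer's theorem there is $y$ with $a(y)=y$. Write $y=\tau x$ with $x\in\Sp$. Then Lemma \ref{err} applies to suitable multiples of $h_y$, $h'_y$ and $h''_y$, and polarization gives
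\[
q_U(h_y)=s^2q_U(h_y')+O(s^3\varpi)=s^2q_U(h)+O(s^3\varpi).
\]

Up to a constant factor, $u\circ\psi_y=U+\varphi$ with $\varphi\perp T_U\cM$ and $\|\varphi\|=o(1)$ as $s\to0$. In particular $\cA_U(\varphi)\ge c\|\varphi\|^2$. Lemmas \ref{expand} and \ref{err} now yield
\begin{align*}
0\ge\cD_{h_y}(U+\varphi)&\ge B(h_y)+2\cG_{h_y}(\varphi)+(1-o(1))\cA_U(\varphi)-Cs^3\varpi\\
&\ge s^2\big(q_U(h)-o(1)\varpi\big),
\end{align*}
uniformly in $x$ and $\eps$. This contradicts Proposition \ref{pos}, and Theorem \ref{main} is proved.\qed

\appendix
\section{The calculation of $q_U(h)$ on the sphere}
We prove Proposition \ref{pos}. Write \eqref{hS} as $\re S(\xi,\xi,\zeta)$, with $S$ trilinear and symmetric in its first two arguments. Inspection of the components gives
\begin{equation}\label{iso}
S(\zeta,\zeta,\zeta)=0,\qquad|S(\cdot,\cdot,\zeta)|^2=|S(\cdot,\zeta,\cdot)|^2=|\zeta|^2 .
\end{equation}
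We use only these unitarily invariant properties, so we may take $x=e_0$. Give $\Sp$ volume $1$. Put $\zeta=(\zeta_0,z)$, $\ell=1-\tau\zeta_0$ and $b=1-\tau^2$, and take $U=|\ell|^{-n}$, omitting the factor $b^{n/2}$ for now. Sums run over $k\ge0$, with
\[
m=n+k,\qquad\nu_k=\frac{(n)_k}{k!}\tau^{2k},
\]
where $(n)_k$ is the rising factorial. Terms with a factor $k$ are understood to vanish at $k=0$.

\subsection{Calculation of $B(h)$}
Let $v=S(\cdot,\zeta,\zeta)$ and $A=|v|^2$, so that $S(\zeta,\zeta,\cdot)=-2v$. The horizontal connection of $\Sp$ is the orthogonal projection of the flat one. In a unitary frame of $H_\zeta$ this gives
\[
h_{\alpha\beta,\gamma}=S_{\alpha\beta\gamma},\qquad h_{\alpha\beta,\bar\gamma}=-\delta_{\alpha\gamma}v_\beta-\delta_{\beta\gamma}v_\alpha,\qquad v_{\alpha,\bar\gamma}=0 .
\]
Hence $\dv\dv h=0$. By \eqref{iso} and \eqref{hook},
\[
|h|^2=1-2A,\qquad|\nabla''h|^2=2(n+1)A,\qquad\tfrac13|N|^2=|\nabla'h|^2=n-2+6A .
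\]
In particular $N\not\equiv0$, and
\[
F_{\kappa_n}=-2(n+1)A-\big(2+\tfrac1n\big)(n-2+6A).
\]

From now on Greek indices refer to $e_1,\dots,e_n$. Put $A_0=A(e_0)=\sum|S_{\alpha00}|^2$. We have $S_{\alpha0\beta}=-\frac12S_{\alpha\beta0}+\omega_{\alpha\beta}$ with $\omega$ skew, and \eqref{iso} gives
\[
\sum|S_{\alpha\beta0}|^2=1-2A_0,\qquad|\omega|^2=\tfrac34-\tfrac92A_0,\qquad\sum|S_{\alpha\beta\gamma}|^2=n-2+6A_0 .
\]
In particular $0\le A_0\le\frac16$. Let $P_1=S(z,e_0,e_0)$ and $P_2=S(e_0,z,z)$, so that $\|P_1\|_F^2=A_0$ and $\|P_2\|_F^2=\frac12-A_0$. Then
\[
v_0=P_2-\zeta_0P_1,\qquad
v_\alpha=\zeta_0^2S_{\alpha00}+\zeta_0\big(\tfrac12S_{\alpha\beta0}+\omega_{\alpha\beta}\big)z_\beta+S_{\alpha\beta\gamma}z_\beta z_\gamma .
\]
The horizontal part of $e_0$ is $e=e_0-\bar\zeta_0\zeta$, and
\[
|he|^2=|S(\cdot,e_0,\zeta)-\bar\zeta_0v|^2-|v_0|^2 .
\]
Let $\langle\cdot\rangle_k$ be the mean over $\Sp$ with weight $|\zeta_0|^{2k}$. Integrating monomials gives
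\begin{align*}
\langle A\rangle_k&=\frac{A_0k(k-1)+k+(n+1)/2}{(m+1)(m+2)},\\
m\langle|he|^2\rangle_{k-1}&=1+(k-1)A_0-\frac{(2k+1)\big(\frac12+(k-1)A_0\big)}{m+1}+k\langle A\rangle_k .
\end{align*}
Expand $\ell^{-n}$ in powers of $\zeta_0$; the $k$-th term has squared $L^2$ norm $n\nu_k/m$. The functions $|h|^2$, $|he|^2$ and $F_{\kappa_n}$ are invariant under the Hopf action, so different powers do not interact. By \eqref{K} and \eqref{BG}, $B(h)=\sum\nu_kB_k$ with
\begin{equation}\label{Bk}
\begin{aligned}
B_k&=2k\langle|he|^2\rangle_{k-1}+\frac nm\big\langle2(m+1)|h|^2+F_{\kappa_n}\big\rangle_k\\
&=2(n+1)-\frac{2(n^2+n+1)}m+\frac{(n+1)(3n+1)}{m(m+1)}-\frac{(n-1)(n+3)}{m(m+2)}\\
&\quad-\frac{2A_0k(k-1)\big(2(n+1)m+5n+3\big)}{m(m+1)(m+2)} .
\end{aligned}
\end{equation}

\subsection{Calculation of the minimum over $\varphi$}
We have
\[
\cA_U(\varphi)=a_n\int\varphi\cL\varphi+C_U\Big(\int U^{p-1}\varphi\Big)^2,\qquad
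\cL=-\Delta_b+n^2-\frac{n(n+2)b}{|\ell|^2}.
\]
Differentiating $U$ and using $h_{\alpha\beta,\bar\beta}=-(n+1)v_\alpha$ in a horizontal frame gives
\[
G_h=na_nU\re\Big(-\frac{2(n+1)\tau v_0}{\bar\ell}+\frac{(n+2)\tau^2S(e,e,\zeta)}{\bar\ell^{\,2}}\Big).
\]
Since $S(e,e,\zeta)=-2P_1-2\bar\zeta_0v_0$, this is $G_h=-2na_nU\re(P_1Y_1+\tau P_2Y_2)$, where
\[
Y_1=\frac{1-\ell}{\bar\ell}+\frac{(n+2)(\ell-b)}{\bar\ell^{\,2}},\qquad Y_2=\frac{n+2}{\bar\ell^{\,2}}-\frac1{\bar\ell}.
\]
With $\mathcal E=\sum\zeta_j\partial_j$, on restrictions of ambient functions we have
\[
-\Delta_b+n^2=(2\mathcal E+n)(2\bar{\mathcal E}+n)-4\sum\partial_j\bar\partial_j .
\]
So for $d=1,2$, the operator $\cL$ multiplies $UP_d\ell^{-i}\bar\ell^{-j}$ by
\[
-4j(d-i)-\frac{2j(n+2i)}\ell+\frac{2(d-i)(n+2j)}{\bar\ell}+\frac{b\big((n+2i)(n+2j)-n(n+2)\big)}{|\ell|^2}.
\]
It follows that $\cL(UP_dX_d)=4nUP_dY_d$, where
\[
X_1=n+\ell+\frac{n(\ell-b)}{\bar\ell},\qquad X_2=1+\frac{n+b}\ell+\frac n{\bar\ell}.
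\]
The function $\varphi=\frac12U\re(P_1X_1+\tau P_2X_2)$ thus satisfies $a_n\cL\varphi=-G_h$ and $\int U^{p-1}\varphi=0$. As $\cA_U\ge0$, it attains the infimum in \eqref{q}. The value is $\int G_h\varphi=-I_1-I_2$, where
\[
I_1=2(n+1)\int U^2|P_1|^2Y_1\bar X_1,\qquad I_2=2(n+1)\tau^2\int U^2|P_2|^2Y_2\bar X_2 .
\]
With $r_i=(m)_i/(n)_i$ for $i\ge0$ and $r_{-1}=\frac{n-1}{m-1}$, the binomial series gives
\[
\int U^2|P_d|^2\ell^{-i}\bar\ell^{-j}=\|P_d\|_F^2\sum\nu_k\frac{n\,r_ir_j}{(m)_{d+1}} .
\]
Therefore
\begin{align*}
I_1&=A_0\sum\nu_k\Big[\frac{(n-1)(n^2+5n+2)}{m-1}+\frac{(n+1)^2(3n+2+2b)}{m+1}\\
&\hspace{6em}-2(3n^2+8n+3)b+2(n+2)mb^2\Big],\\
I_2&=(1-2A_0)\tau^2\sum\nu_k\frac{(n+2)m+1+(n+b)(m+1)}{m+2}.
\end{align*}
We remove the factors $\tau^2$ and $b=1-\tau^2$ by the identity
\[
\tau^2\sum\nu_kf(m)=\sum\nu_k\frac k{m-1}f(m-1).
\]
With $d_k=k\big((2n+3)m-n-1\big)/(m^2-1)$, the result is
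\begin{equation}\label{I}
I_1=2(n+1)A_0\sum\nu_k\frac{d_k}m,\qquad
I_2=(1-2A_0)\sum\nu_k\Big(d_k-\frac{k(k-1)}{m(m-2)}\Big).
\end{equation}

\subsection{Proof of Proposition \ref{pos}}
By \eqref{Bk} and \eqref{I}, $q_U(h)=\sum\nu_kq_k/m$, where
\begin{align*}
q_k&=\frac{(n+1)(3n-2)}{2(m+1)}+\frac{(n-1)(n+2)}{2(m-1)}+\frac{(n-1)(n-2)}{m-2}-\frac{(n-1)(n+3)}{m+2}\\
&\quad+\frac{6A_0k(k-1)\big((n-2)(m-2)-4\big)}{(m^2-1)(m^2-4)} .
\end{align*}
For $m=n=2$ the third term is to be read as $1$. The first line is at least $(2n^2-4n+3)/(m+2)\ge3/(m+2)$. Since $6A_0\le1$ and $k(k-1)\le(m-1)(m-2)$, the second line is at least $-4/((m+1)(m+2))$. Hence $q_k\ge1/(m+2)$.

Restoring the factor $b^{n/2}$ in $U$, we obtain
\[
q_U(h)\ge b^n\sum\frac{\nu_k}{m(m+2)}\ge c\,b^n\sum(k+1)^{n-3}\tau^{2k}.
\]
The right side is comparable to $b^2$ for $n\ge3$, and to $b^2\log(2/b)$ for $n=2$. As $b\asymp\eps^2$, it is at least $c\,\varpi(\eps)$.\qed

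\end{document}
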